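\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbf E}
\newcommand{\NK}{\mathbf{NK}}
\newcommand{\HH}{\mathcal H}
\newcommand{\pr}{\partial}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cat}[1]{\langle #1\rangle}
\newcommand{\qt}{\hfill$\triangle$}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ker}{Ker}

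\begin{document}

\title{On the $K$-theory of irrational Novikov rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group and $\xi:G\to\rr$ a non-zero homomorphism. The Whitehead group $\Wh(G;\xi)$ of the corresponding Novikov ring contains Latour's obstruction to representing $\xi$ by a closed 1-form without zeros. It was computed by Pajitnov and Ranicki for rational $\xi$. For irrational $\xi$, Sch\"utz proved that it is a quotient of $\Wh(G)$.

We extend the Pajitnov--Ranicki decomposition to every $\xi$, every ring of coefficients and all degrees of algebraic $K$-theory. The $K$-groups of the Novikov ring split into a homology term, a term of Witt vectors, and Nil-terms indexed by the rational rays of a half-space. In particular $\Wh(G)\to\Wh(G;\xi)$ is a split epimorphism, and we determine its kernel.

As an application, consider a closed manifold of dimension at least $6$ and a compact convex set of classes satisfying Latour's homotopical conditions. We prove that the classes of this set which contain a closed 1-form without zeros are cut out by finitely many open rational half-spaces. In the Appendix we show that every finite family of half-spaces occurs.
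\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The Morse theory of closed 1-forms, due to S.~P.~Novikov \cite{No}, attaches to a class $\xi\in H^1(M,\rr)$ a chain complex over a completed group ring. In the version of J.-Cl.~Sikorav \cite{Si} the group is $G=\pi_1(M)$, and the ring consists of series in elements of $G$ along which $\xi$ tends to infinity. F.~Latour \cite{La} proved that for $\dim M\geq 6$ the class $\xi$ contains a closed 1-form without zeros if and only if two homotopical conditions hold and a certain torsion $\tau(M,\xi)$ vanishes. This torsion lies in a quotient $\Wh(G;\xi)$ of the group $K_1$ of the Novikov ring. For integer classes Latour's theorem is a form of the fibering theorem of F.~T.~Farrell \cite{Fa}. One is thus led to the problem of computing $\Wh(G;\xi)$, and more generally the $K$-groups of Novikov rings.

If $\xi$ is \emph{rational}, that is, has cyclic image, the Novikov ring is a ring $A_\alpha((t))$ of twisted Laurent series. Its group $K_1$ was computed by A.~Pajitnov and A.~Ranicki \cite{PR}. By the formula of Bass--Heller--Swan and Farrell--Hsiang \cite{BHS}, \cite{FH}, the group $K_1(A_\alpha[t,t^{-1}])$ is the sum of a homology term and two Nil-groups. Pajitnov and Ranicki showed that completion preserves the homology term and one of the Nil-groups, and replaces the other one by a group of Witt vectors.

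For irrational $\xi$ the elements with $\xi\geq0$ no longer span a polynomial ring, and this method does not apply. D.~Sch\"utz \cite{S3} proved that the natural map $\Wh(G)\to\Wh(G;\xi)$ is nevertheless surjective. To our knowledge this has remained the best result. The kernel was not determined, it was not known whether the Witt vectors split off, and no analogue of the formula of \cite{PR} was available.

Sch\"utz also studied the dependence of $\tau(M,\xi)$ on $\xi$. He showed in \cite{S2} that if a regular $\zz^k$-covering of $M$ is finitely dominated, then the obstructions of the non-zero classes which become trivial on this covering either all vanish or are all non-zero.

Much more is known about uncompleted rings. J.~Davis \cite{Da} deduced from a theorem of F.~Quinn \cite{Qu} that the Nil-part of $K_*(R[\zz^k])$ is a sum over the maximal cyclic subgroups of $\zz^k$. Splittings of this type with twisted coefficients are due to W.~L\"uck and W.~Steimle \cite{LS2}. C.~Haesemeyer and C.~Weibel \cite{HW} decomposed along rays the $K$-theory of monoid algebras over commutative rings containing a field.

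\subsection{Overview of the paper}

Let $\La=RG$ be the group ring of $G$ over an arbitrary ring $R$. Fix an epimorphism of $G$ onto $\G\approx\zz^k$. We construct a decomposition
$$
K_n(\La)=\HH_n\oplus\bigoplus_{c}N_n(c),\qquad n\in\zz,
$$
where $c$ ranges over the primitive elements of $\G$. Here $\HH_n$ is the homology of $\G$ with coefficients in the $K$-theory of the kernel of $G\to\G$, and $N_n(c)$ is built from the Farrell Nil-groups in the direction $c$. The main theorem (Theorem \ref{t:main}) says that for \emph{every} non-zero $\xi:\G\to\rr$ the Novikov ring $\hL_\xi$ satisfies
\begin{equation}\label{f:main}
K_n(\hL_\xi)\approx\HH_n\oplus\bigoplus_{\xi(c)\leq0}N_n(c)\oplus W_n(\xi),
\end{equation}
where $W_n(\xi)$ is the term of Witt vectors. The case $k=n=1$ is the formula of \cite{PR}. For $R=\zz$ it follows that $\Wh(G;\xi)$ is obtained from $\Wh(G)$ by deleting the summands $N_1(c)$ with $\xi(c)>0$ (Corollary \ref{c:wh}). Homomorphisms with infinitely generated image are treated in Corollary \ref{c:inf}.

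In Section \ref{s:nov} we reduce the problem to the subring of $\La$ spanned by the half-space $\xi\geq0$. It is not a group ring, but it is graded by $\G$, and the Farrell--Jones theorem with coefficients applies to any graded ring (Section \ref{s:graded}). This allows us to consider one direction $c$ at a time. In a fixed direction the half-space gives a union of matrix rings over a polynomial ring in \emph{one} variable, whose $K$-theory is easy to find (Section \ref{s:one}).

We must also show that the resulting summand $N_n(c)$ does not depend on $\xi$. Here we use the fact that finite data given over a half-space are already given over a finitely generated cone, and so make sense for other characters. This passage to cones is a technique of Sch\"utz \cite{S3} and Pajitnov \cite{Pa}. The proof is completed in Section \ref{s:proof}.

Section \ref{s:forms} deals with closed 1-forms. Since the summands do not depend on $\xi$, we can follow the components of $\tau(M,\xi)$ as $\xi$ varies. On a compact convex set of classes satisfying Latour's homotopical conditions, the non-singular classes turn out to be defined by finitely many inequalities $\xi(c)>0$ (Theorem \ref{t:convex}). In particular they form a convex set. In the Appendix we realize every value of the obstruction and every finite system of such inequalities. Thus the alternative of \cite{S2} does not extend to arbitrary connected sets of classes.

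\subsection{Remarks on terminology}

Rings have a unit and modules are right modules. The symbol $\K$ denotes the non-connective $K$-theory spectrum, with homotopy groups $K_n$, $n\in\zz$. The $K$-theory of a small $\zz$-linear category is that of its additive envelope. An equivalence of spectra means a weak equivalence, and fibres are homotopy fibres. The set $\nn$ contains $0$. Our series are infinite in the direction $\xi\to+\infty$; the opposite convention amounts to replacing $\xi$ by $-\xi$. The sign $\triangle$ closes definitions, remarks and examples.

\section{Novikov rings versus group rings}\label{s:nov}

\subsection{Subrings and completions}

Let $R$ be a ring, $G$ a group, and $\zeta:G\to\G$ an epimorphism onto a free abelian group of finite rank $k\geq1$, written additively. The ring $\La=RG$ is graded by $\G$, the component $\La_\gamma$ being spanned by $\zeta^{-1}(\gamma)$. Put $A=\La_0$. For a submonoid $S\subset\G$ put $\La(S)=\bigoplus_{\gamma\in S}\La_\gamma$.

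A \emph{character} is a non-zero homomorphism $\xi:\G\to\rr$. We also write $\xi$ for $\xi\circ\zeta$. Put
$$
S_\xi=\{\gamma\mid\xi(\gamma)\geq0\},\qquad \La^+_\xi=\La(S_\xi),\qquad \La^0_\xi=\La(\Ker\xi).
$$

\begin{defi}
The \emph{Novikov ring} $\hL_\xi$ consists of the series $\lambda=\sum a_gg$, $a_g\in R$, which have only finitely many non-zero terms with $\xi(g)\leq r$, for each $r\in\rr$. Let $v_\xi(\lambda)$ be the least value of $\xi$ on the support of $\lambda$, with $v_\xi(0)=\infty$. The elements with $v_\xi\geq0$ form a subring $\hL^+_\xi$. An element is \emph{$\xi$-positive} if $v_\xi>0$, and a matrix is $\xi$-positive if all its entries are. \qt
\end{defi}

The function $v_\xi$ makes $\hL_\xi$ a complete topological ring in which $\La$ is dense. Both $\La^+_\xi$ and $\hL^+_\xi$ retract onto $\La^0_\xi$, the kernel being the ideal of $\xi$-positive elements. Put
$$
\Nil_n(\xi)=\Ker\big(K_n(\La^+_\xi)\to K_n(\La^0_\xi)\big),\quad
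W_n(\xi)=\Ker\big(K_n(\hL^+_\xi)\to K_n(\La^0_\xi)\big).
$$

\begin{rema}\label{r:witt}
If $Q$ is a $\xi$-positive square matrix, then $1+Q$ is invertible over $\hL^+_\xi$. The group $W_1(\xi)$ consists of the classes of such matrices. By Gaussian elimination it is generated by the \emph{Witt vectors}, that is, the units $1+a$ with $\xi$-positive $a$. Since the $\xi$-positive elements lie in the Jacobson radical of $\hL^+_\xi$, we have $W_0(\xi)=0$. \qt
\end{rema}

\begin{defi}[\cite{La}]
For $R=\zz$, the group $\Wh(G;\xi)$ is the quotient of $K_1(\hL_\xi)$ by the subgroup generated by the units $\pm g$, $g\in G$, and the Witt vectors. \qt
\end{defi}

\subsection{Tools from algebraic $K$-theory}

We shall use the following standard facts.

\smallskip\noindent
{\bf (K1)} An equivalence of $\zz$-linear categories induces an equivalence of $K$-theory spectra. The functors $K_n$ commute with filtered unions. A category with finitely many objects has the same $K$-theory as the endomorphism ring of the sum of its objects.

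\smallskip\noindent
{\bf (K2)} The projection of a block triangular matrix ring onto the product of its diagonal blocks induces an equivalence in $K$-theory. (See \cite{BK}; the negative degrees follow by passing to Laurent extensions.)

\smallskip\noindent
{\bf (K3)} Let $f:B\to B'$ be a ring homomorphism and $P$ a perfect complex of $B$-modules. Assume that $P\otimes^L_BB'=0$, and that the cone of $f$ lies in the localizing subcategory of the derived category of $B$ generated by $P$. Let $\mathcal T(P)$ be the thick subcategory generated by $P$. Then there is a natural fibre sequence
$$\K(\mathcal T(P))\to\K(B)\to\K(B').$$

\smallskip
The last fact is the localization theorem. The hypotheses identify the derived category of $B'$ with the quotient of that of $B$ by the localizing subcategory. By \cite{Ne} the corresponding sequence of categories of perfect complexes is exact up to direct summands, and then \cite{Sc} gives the fibre sequence.

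\subsection{A Mayer--Vietoris sequence}

The next proposition is a version of M.~Karoubi's square for localization and completion \cite{Ka}.

\begin{prop}\label{p:mv}
There is a long exact sequence
$$
\cdots\to\Nil_n(\xi)\to K_n(\La)\oplus W_n(\xi)\to K_n(\hL_\xi)\to\Nil_{n-1}(\xi)\to\cdots
$$
in which the maps of degree zero are induced, up to sign, by the inclusions of rings.
\end{prop}

\begin{proof}
Choose $u\in G$ with $\xi(u)>0$. Let $(B,B')$ be one of the pairs $(\La^+_\xi,\La)$ and $(\hL^+_\xi,\hL_\xi)$. The module $P=B/uB$ is resolved by the left multiplication $u:B\to B$. Hence it is perfect and $P\otimes^L_BB'=0$. The module $B'/B$ is the union of the modules $u^{-m}B/B$, which are iterated extensions of $P$. Thus (K3) applies to both pairs.

The graded group of derived endomorphisms of $P$ is the cohomology of the right multiplication $u:B/uB\to B/uB$. The map $\La^+_\xi/u\La^+_\xi\to\hL^+_\xi/u\hL^+_\xi$ is bijective, since both sides have the $R$-basis $\{g\mid 0\leq\xi(g)<\xi(u)\}$. So extension of scalars is an equivalence between the two categories $\mathcal T(P)$, and the square
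$$
\xymatrix{\K(\La^+_\xi)\ar[r]\ar[d]&\K(\La)\ar[d]\\ \K(\hL^+_\xi)\ar[r]&\K(\hL_\xi)}
$$
is homotopy cartesian. The left arrow commutes with the projections onto $\K(\La^0_\xi)$. Therefore the square remains homotopy cartesian when the two left terms are replaced by the fibres of these projections. The required sequence is its Mayer--Vietoris sequence.
\end{proof}

It remains to understand the map $\Nil_n(\xi)\to K_n(\La)$.

\section{Graded rings and equivariant homology}\label{s:graded}

\subsection{The homology theory of a graded ring}\label{su:hom}

An \emph{orbit} is a transitive $\G$-set. A functor $\E$ from orbits to spectra extends to a functor $X\mapsto\E(X)$ on $\G$-CW-complexes, whose homotopy groups form a $\G$-homology theory \cite{DL}. The extension is natural in $\E$ and preserves fibre sequences and filtered homotopy colimits. If a map $\E\to\E'$ is an equivalence on the orbits occurring in $X$, then $\E(X)\to\E'(X)$ is an equivalence.

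\begin{defi}
Let $B=\bigoplus_\gamma B_\gamma$ be a $\G$-graded ring and $O$ an orbit. The category $B\cat O$ has the points of $O$ as objects. The group of morphisms from $s$ to $s'$ is
$$\bigoplus_{\gamma+s=s'}B_\gamma,$$
and composition is the multiplication in $B$. Put $\K_B(O)=\K(B\cat O)$. \qt
\end{defi}

This is a functor of both $O$ and $B$, and $\K_B(\pt)=\K(B)$.

Let $\Pi$ be the set of primitive elements of $\G$. The group $\G$ acts freely by translations on $V=\G\otimes\rr$. For $c\in\Pi$ put
$$V_c=V/\rr c,\qquad O_c=\G/\zz c.$$
Every orbit in $V_c$ is isomorphic to $O_c$. Observe that $V_c=V_{-c}$.

\begin{prop}\label{p:fj}
Let $\E$ be the functor $\K_B$ for a $\G$-graded ring $B$, or the fibre of the map $\K_B\to\K_{B'}$ induced by a homomorphism of graded rings. Then the square
\begin{equation}\label{f:square}
\vcenter{\xymatrix{\bigvee_{\pm c}\E(V)\ar[r]\ar[d]&\E(V)\ar[d]\\ \bigvee_{\pm c}\E(V_c)\ar[r]&\E(\pt)}}
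\end{equation}
is homotopy cocartesian. The wedges are taken over the pairs $\pm c\in\Pi$.
\end{prop}

\begin{proof}
It suffices to consider $\E=\K_B$. Let $X$ be the union of the mapping cylinders of the projections $V\to V_c$, one for each pair $\pm c$, glued along $V$. The space $X$ is contractible. The fixed set of a non-trivial cyclic subgroup is one of the spaces $V_c$, and the non-cyclic subgroups have no fixed points. So $X$ is the classifying space of $\G$ for the family of virtually cyclic subgroups. We have to show that $\K_B(X)\to\K_B(\pt)$ is an equivalence.

To an additive category $\mathcal A$ with a $\G$-action, A.~Bartels and H.~Reich \cite{BR} associate the functor $O\mapsto\K(\mathcal A*_\G O)$. The category $\mathcal A*_\G O$ is additively generated by the pairs $(a,s)$ with $a\in\mathcal A$, $s\in O$. The morphisms from $(a,s)$ to $(a',s')$ form the group $\bigoplus_{\gamma+s=s'}\mathcal A(a,\gamma^*a')$. The Farrell--Jones conjecture with coefficients holds for $\zz^k$ by \cite{BFL}. It says that for every $\mathcal A$ this functor carries the map $X\to\pt$ to an equivalence.

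Take for $\mathcal A$ the additive envelope of $B\cat\G$. Let $\G$ act by $\gamma^*a=a+\gamma$ on objects, leaving the morphisms unchanged as elements of $B$. For $a,a'\in\G$ the morphisms from $(a,s)$ to $(a',s')$ form the group
$$
\bigoplus_{\gamma+s=s'}B_{a'+\gamma-a}=\bigoplus_{\beta+(a+s)=a'+s'}B_\beta .
$$
Hence $(a,s)\mapsto a+s$ defines an equivalence, natural in $O$, from $\mathcal A*_\G O$ to the additive envelope of $B\cat O$. The proposition follows.
\end{proof}

\subsection{Monoids and faces}

A submonoid $S'$ of a submonoid $S\subset\G$ is a \emph{face} if a sum of two elements of $S$ lies in $S'$ only when both of them do. In this case the projection $\La(S)\to\La(S')$ is a homomorphism of graded rings. The smallest face of $S$ is the group $S^0=S\cap(-S)$.

\begin{defi}
We denote by $\F_{S,S'}$ the fibre of $\K_{\La(S)}\to\K_{\La(S')}$. We abbreviate $\F_{S,S^0}$ to $\F_S$, and $\F_{S_\xi}$ to $\F_\xi$. \qt
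\end{defi}

Thus $\pi_n\F_\xi(\pt)=\Nil_n(\xi)$. The inclusion $\La(S)\subset\La$ gives a map $\F_{S,S'}\to\K_\La$. If
\begin{equation}\label{f:pairs}
S_1\subset S_2\quad\text{and}\quad S_1\cap S_2'\subset S_1',
\end{equation}
then the composition $\La(S_1)\to\La(S_2)\to\La(S_2')$ factors through $\La(S_1')$. So we obtain a map $\F_{S_1,S_1'}\to\F_{S_2,S_2'}$ commuting with the maps to $\K_\La$.

\begin{lemm}\label{l:vanish}
Let $S'$ be a face of $S$, and $\G'$ a subgroup of $\G$ with $S\cap\G'\subset S'$. Then $\F_{S,S'}(\G/\G')$ is contractible.
\end{lemm}

\begin{proof}
Define a preorder on $O=\G/\G'$ by putting $s\leq s'$ if $s'\in S+s$. Suppose that $\gamma\in S$ and $\gamma+s\leq s$. Then $\gamma+\gamma'\in S\cap\G'\subset S'$ for some $\gamma'\in S$, so that $\gamma\in S'$. Hence the categories $\La(S)\cat O$ and $\La(S')\cat O$ have the same morphisms between objects which are equivalent in the preorder.

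Restrict both categories to a finite set of objects, and order its equivalence classes linearly, compatibly with the preorder. We obtain two block triangular rings with the same diagonal blocks. Now apply (K2) and (K1).
\end{proof}

\section{$K$-theory of the Novikov ring: the statement of the main theorem}\label{s:state}

Put $\HH_n=\pi_n\K_\La(V)$. The projection $V\to\pt$ induces the \emph{assembly map} $\HH_n\to K_n(\La)$. All objects of $\La\cat\G$ are isomorphic and have the endomorphism ring $A$. So there is a spectral sequence
$$H_p(\G;K_q(A))\Rightarrow\HH_{p+q}.$$

Let $c\in\Pi$ and choose $t\in G$ with $\zeta(t)=c$. Then $\La(\nn c)$ is the twisted polynomial ring $A_\alpha[t]$, where $\alpha$ is the conjugation by $t$. Denote by $\NK(A,c)$ the fibre of $\K(A_\alpha[t])\to\K(A)$. Its homotopy groups $NK_n(A,c)$ are the Farrell Nil-groups.

\begin{theo}\label{t:main}
There are subgroups $N_n(c)\subset K_n(\La)$, where $n\in\zz$ and $c\in\Pi$, with the following properties.
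\begin{enumerate}
\item The assembly map is injective, and
$$K_n(\La)=\HH_n\oplus\bigoplus_{c\in\Pi}N_n(c).$$
\item For every character $\xi$, the inclusion $\La^+_\xi\subset\La$ maps $\Nil_n(\xi)$ isomorphically onto $\bigoplus_{\xi(c)>0}N_n(c)$.
\item For every character $\xi$, the inclusions of $\La$ and $\hL^+_\xi$ in $\hL_\xi$ induce an isomorphism
$$
\HH_n\oplus\bigoplus_{\xi(c)\leq0}N_n(c)\oplus W_n(\xi)\xrightarrow{\ \approx\ }K_n(\hL_\xi).
$$
The groups $N_n(c)$ with $\xi(c)>0$ are mapped into the summand $W_n(\xi)$.
\item The group $N_n(c)$ contains the image of $NK_n(A,c)$. For a suitable action of $\G/\zz c$ on the coefficients there is a spectral sequence
$$H_p\big(\G/\zz c;\,NK_q(A,c)\big)\Rightarrow N_{p+q}(c).$$
\end{enumerate}
\end{theo}

The groups $N_n(c)$ are constructed in the next section, and the theorem is proved in Section \ref{s:proof}.

\section{The case of one direction}\label{s:one}

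In this section we fix $c\in\Pi$ and decompose the group $E_n(c)=\pi_n\K_\La(V_c)$. We shall need limits of the monoids $S_\xi$ as well as these monoids themselves.

\begin{defi}
A submonoid $S\subset\G$ is a \emph{$c$-half-space} if
\begin{enumerate}
\item $S\cup(-S)=\G$ and $-c\notin S$;
\item for every $\gamma\in\G$ there is $m\in\nn$ with $\gamma+mc\in S$. \qt
\end{enumerate}
\end{defi}

If $\xi(c)>0$, then $S_\xi$ is a $c$-half-space. If $S$ is a $c$-half-space, then $-S$ is a $(-c)$-half-space.

\subsection{Reduction to one variable}

Let $S$ be a $c$-half-space and $S'$ a face not containing $c$. The object $0\in O_c$ has the endomorphism ring $A_\alpha[t]$ in $\La(S)\cat{O_c}$, and the endomorphism ring $A$ in $\La(S')\cat{O_c}$. The inclusion of this object gives a map
\begin{equation}\label{f:iota}
\NK(A,c)\to\F_{S,S'}(O_c).
\end{equation}

\begin{prop}\label{p:key}
The map \eqref{f:iota} is an equivalence.
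\end{prop}

\begin{proof}
There is a fibre sequence $\F_{S,S'}\to\F_{S}\to\F_{S',S^0}$. Since $S'\cap\zz c=\{0\}$, its last term vanishes on $O_c$ by Lemma \ref{l:vanish}. So we may assume that $S'=S^0$.

Write $\gamma\preceq\gamma'$ if $\gamma'-\gamma\in S$; this is a total preorder on $\G$. For a given $\gamma$, the set of integers $m$ with $\gamma+mc\in S$ is non-empty. It is bounded below, since $-\gamma+m'c\in S$ for some $m'$ and no negative multiple of $c$ lies in $S$. Therefore each point of $O_c$ has a unique representative $\gamma$ with $0\preceq\gamma\prec c$. Two points whose representatives differ by an element of $S^0$ are isomorphic in $\La(S^0)\cat{O_c}$, and hence in $\La(S)\cat{O_c}$. By (K1) it suffices to prove the assertion for the full subcategories on finitely many objects with representatives
$$0=\gamma_0\prec\gamma_1\prec\dots\prec\gamma_r\prec c.$$

The morphisms from the $j$-th object to the $i$-th one have degrees $\gamma_i-\gamma_j+mc$. Such a degree lies in $S$ exactly when $m\geq0$ if $i\geq j$, and exactly when $m\geq1$ if $i<j$. It lies in $S^0$ only for $i=j$, $m=0$. Choose $g_i\in G$ with $\zeta(g_i)=\gamma_i$ and $g_0=1$, and replace a morphism $x$ from the $j$-th object to the $i$-th one by $g_i^{-1}xg_j$. Then the endomorphism ring of the sum of our objects in $\La(S)\cat{O_c}$ becomes
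$$
T=\begin{pmatrix}B&tB&\cdots&tB\\ B&B&\cdots&tB\\ \vdots&&\ddots&\vdots\\ B&B&\cdots&B\end{pmatrix},
\qquad B=A_\alpha[t].
$$
The corresponding ring for $\La(S^0)\cat{O_c}$ is $\Delta=A^{r+1}$. The projection $T\to\Delta$ takes the diagonal entries modulo $t$. (For the $K$-theory of rings of this shape compare \cite{Ke}.)

Let $e\in T$ be the idempotent of the object $0$, so that $eTe=B$. Every row of the ideal $TeT$ equals $(B,tB,\dots,tB)$. Thus $TeT$ is a sum of $r+1$ copies of the module $eT$, and $T/TeT$ is the ring of lower triangular $r\times r$ matrices over $A$. Applying (K3) with $P=eT$, and similarly for $\Delta$, we obtain a map of fibre sequences
$$
\xymatrix{\K(B)\ar[r]\ar[d]&\K(T)\ar[r]\ar[d]&\K(T/TeT)\ar[d]\\
\K(A)\ar[r]&\K(\Delta)\ar[r]&\K(A^r).}
$$
The right vertical arrow is an equivalence by (K2). Hence the map between the fibres of the other two vertical arrows is an equivalence, as required.
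\end{proof}

\subsection{The splitting associated to a half-space}

Recall the twisted Bass--Heller--Swan theorem in its non-connective form \cite{LS1} (see also \cite{Gr}). It says that the assembly map of the infinite cyclic group and the inclusions of $A_\alpha[t]$ and $A_\alpha[t^{-1}]$ induce an equivalence
\begin{equation}\label{f:bhs}
\mathbf T\vee\NK(A,c)\vee\NK(A,-c)\xrightarrow{\ \sim\ }\K(A_\alpha[t,t^{-1}]).
\end{equation}
Here $\mathbf T$, the source of the assembly map, is the mapping torus of the automorphism of $\K(A)$ induced by $\alpha$.

\begin{prop}\label{p:split}
Let $S$ be a $c$-half-space. The projection $V\to V_c$ and the maps $\F_{\pm S}\to\K_\La$ induce an isomorphism
$$
\HH_n\oplus\pi_n\F_S(V_c)\oplus\pi_n\F_{-S}(V_c)\xrightarrow{\ \approx\ }E_n(c).
$$
\end{prop}

\begin{proof}
For an orbit $O$ put $\mathbf H(O)=\K_\La(O\times V)$, and consider the map
\begin{equation}\label{f:three}
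\mathbf H\vee\F_S\vee\F_{-S}\to\K_\La .
\end{equation}
We claim that it is an equivalence on $O_c$. Put $C=\zz c$. For each $C$-orbit $O'$ the inclusion $\La(C)\cat{O'}\subset\La\cat{\G\times_CO'}$ is an equivalence of categories, since it is full and all objects of the target are isomorphic. Further, $O_c\times V\approx\G\times_CV$, and $V$ is a free contractible $C$-space. Therefore $\mathbf H(O_c)\to\K_\La(O_c)$ is identified with the assembly map $\mathbf T\to\K(A_\alpha[t,t^{-1}])$. By Proposition \ref{p:key}, the value of \eqref{f:three} on $O_c$ is then identified with \eqref{f:bhs}. This proves the claim.

It follows that \eqref{f:three} is an equivalence on $V_c$. The natural map $\mathbf H(X)\to\K_\La(X\times V)$ is an equivalence for orbits, hence for all $X$. Finally, the graph $V\to V_c\times V$ of the projection is a $\G$-homotopy equivalence. Thus $\pi_n\mathbf H(V_c)\to E_n(c)$ is identified with the map $\HH_n\to E_n(c)$ induced by $V\to V_c$.
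\end{proof}

Denote by $N_n(c,S)$ the image of $\pi_n\F_S(V_c)$ in $E_n(c)$. If $\xi(c)>0$, write $N_n(c,\xi)$ for $N_n(c,S_\xi)$. We have obtained decompositions
\begin{equation}\label{f:dec}
E_n(c)=\HH_n\oplus N_n(c,\xi)\oplus N_n(-c,-\xi),\qquad \xi(c)>0,
\end{equation}
in which the first summand does not depend on $\xi$.

\subsection{Independence of the character}

\begin{lemm}\label{l:open}
Let $\xi(c)>0$ and $x\in N_n(c,\xi)$. Then $x\in N_n(c,\eta)$ for all $\eta$ sufficiently close to $\xi$.
\end{lemm}

\begin{proof}
Assume the contrary, and choose $\eta_j\to\xi$ with $\eta_j(c)>0$ and $x\notin N_n(c,\eta_j)$. The group $\G$ is countable. Passing to a subsequence, we may assume that for each $\gamma$ the sign ($+$, $0$ or $-$) of $\eta_j(\gamma)$ is eventually constant. Put
$$S=\{\gamma\mid\eta_j(\gamma)\geq0\text{ for all large }j\}.$$
Then $S\cup(-S)=\G$ and $\{\xi>0\}\subset S\subset S_\xi$. So $S$ is a $c$-half-space, and $S'=S\cap\Ker\xi$ is a face not containing $c$. By \eqref{f:pairs} we have maps
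$$\F_S\longleftarrow\F_{S,S'}\longrightarrow\F_\xi .$$
They commute with the maps \eqref{f:iota}. By Proposition \ref{p:key} they are equivalences on $O_c$, and hence on $V_c$. Therefore $N_n(c,\xi)=N_n(c,S)$.

The monoid $S$ is the filtered union of its finitely generated submonoids. By (K1), the element $x$ comes from $\pi_n\F_{S_1,S_1\cap S^0}(V_c)$ for one such submonoid $S_1$. For large $j$ the character $\eta_j$ vanishes on the generators of $S_1$ lying in $S^0$, and is positive on the other generators. Then $S_1\subset S_{\eta_j}$ and $S_1\cap\Ker\eta_j=S_1\cap S^0$. By \eqref{f:pairs} the map $\F_{S_1,S_1\cap S^0}\to\K_\La$ factors through $\F_{\eta_j}$. Hence $x\in N_n(c,\eta_j)$, a contradiction.
\end{proof}

\begin{prop}\label{p:indep}
The subgroup $N_n(c,\xi)\subset E_n(c)$ is the same for all $\xi$ with $\xi(c)>0$.
\end{prop}

\begin{proof}
Let $x\in E_n(c)$, and write $x=h+x_++x_-$ according to \eqref{f:dec}. Apply Lemma \ref{l:open} to $(c,\xi,x_+)$ and to $(-c,-\xi,x_-)$. It shows that the same formula is the decomposition of $x$ for every $\eta$ near $\xi$. So $x_+$ is a locally constant function of $\xi$ on the connected set $\{\xi\mid\xi(c)>0\}$. Thus the projection $x\mapsto x_+$ does not depend on $\xi$, and neither does its image.
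\end{proof}

From now on this subgroup is denoted by $N_n(c)$.

\section{Proof of the main theorem}\label{s:proof}

\subsection{Assembling the directions}

Consider the square \eqref{f:square} for $\E=\K_\La$. By \eqref{f:dec} its left vertical arrow is injective on homotopy groups. So the Mayer--Vietoris sequence shows that $K_n(\La)$ is the sum of the groups $E_n(c)$, one for each pair $\pm c$, amalgamated along $\HH_n$. Since
$$E_n(c)=\HH_n\oplus N_n(c)\oplus N_n(-c),$$
the groups $N_n(c)$ embed in $K_n(\La)$ and part (1) holds.

Now consider the same square for $\E=\F_\xi$. By Lemma \ref{l:vanish} this functor vanishes on the free orbit, and on $O_c$ whenever $\xi(c)=0$. So it vanishes on $V$ and on the corresponding spaces $V_c$. Each of the remaining pairs $\pm c$ contains exactly one element on which $\xi$ is positive. We obtain
$$
\Nil_n(\xi)=\pi_n\F_\xi(\pt)\approx\bigoplus_{\xi(c)>0}\pi_n\F_\xi(V_c).
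$$
The map $\F_\xi\to\K_\La$ carries the summand with index $c$ isomorphically onto $N_n(c)$, by Propositions \ref{p:split} and \ref{p:indep}. This proves part (2).

By (2), the sequence of Proposition \ref{p:mv} breaks into short exact sequences
$$0\to\Nil_n(\xi)\to K_n(\La)\oplus W_n(\xi)\to K_n(\hL_\xi)\to0 .$$
By (1) and (2), the subgroup $\HH_n\oplus\bigoplus_{\xi(c)\leq0}N_n(c)\oplus W_n(\xi)$ of the middle term is a complement to the image of $\Nil_n(\xi)$. This gives the isomorphism of part (3). The last assertion of (3) holds because $\La^+_\xi\subset\hL^+_\xi$.

The map $\NK(A,c)\to\K(\La)$ factors through $\F_\xi(O_c)\to\F_\xi(V_c)$ for any $\xi$ with $\xi(c)>0$. So its image on homotopy groups lies in $N_n(c)$. The spectral sequence of part (4) is the equivariant Atiyah--Hirzebruch spectral sequence of $\F_\xi(V_c)$, whose coefficients are given by Proposition \ref{p:key}. Theorem \ref{t:main} is proved. \hfill$\square$

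\begin{exam}
Let $G=\Ker\zeta\times\G$. The augmentation of $\G$ defines a $\G$-invariant equivalence $\La\cat\G\to A$, so that $\K_\La(V)\sim\K(A)\wedge\mathbb T^k_+$. For $c\in\Pi$ choose $\xi$ with $\xi(c)=1$ and $\G=\zz c\oplus\Ker\xi$. The augmentation of $\Ker\xi$ gives in the same way $\F_\xi(V_c)\sim\NK(A,c)\wedge\mathbb T^{k-1}_+$. Hence the terms of \eqref{f:main} are
$$
\HH_n\approx\bigoplus_{i=0}^kK_{n-i}(A)^{\binom ki},\qquad
N_n(c)\approx\bigoplus_{i=0}^{k-1}NK_{n-i}(A)^{\binom{k-1}i},
$$
where $NK_*(A)$ are the Nil-groups of Bass. Part (1) of the theorem is then the formula of Davis \cite{Da}. \qt
\end{exam}

\subsection{Whitehead groups}

Let $R=\zz$. Then the units $\pm g$ lie in the summand $\HH_1$. Indeed, for an orbit $O$ the elements of $G$ form a subgroupoid of $\La\cat O$ with classifying space $EG\times_GO$. This gives natural maps $\Sigma^\infty(EG\times_GX)_+\to\K_\La(X)$. For $X=\pt$ the image in $\pi_1$ contains the classes of all $g\in G$, and $V\to\pt$ induces an equivalence of the sources. The class of $-1$ comes from $K_1(A)$, that is, from an orbit in $V$.

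Denote by $\overline\HH$ the quotient of $\HH_1$ by the classes of the units $\pm g$.

\begin{coro}\label{c:wh}
For every character $\xi$ the Witt vectors generate a direct summand of $K_1(\hL_\xi)$, isomorphic to $W_1(\xi)$. We have
$$
\Wh(G)=\overline\HH\oplus\bigoplus_{c\in\Pi}N_1(c),\qquad
\Wh(G;\xi)\approx\overline\HH\oplus\bigoplus_{\xi(c)\leq0}N_1(c),
$$
and the natural map $\Wh(G)\to\Wh(G;\xi)$ is the projection. Consequently:
\begin{enumerate}
\item this map is a split epimorphism with kernel $\Nil_1(\xi)$;
\item the map $\Wh(G)\to\Wh(G;\xi)\oplus\Wh(G;-\xi)$ is injective;
\item $\Wh(G;\xi)=0$ if and only if $\Wh(G)=0$.
\end{enumerate}
\end{coro}

\begin{proof}
Everything except (3) follows from Theorem \ref{t:main} and Remark \ref{r:witt}. The map $g\mapsto g^{-1}$ extends to an anti-isomorphism $\hL_\xi\to\hL_{-\xi}$, so that $\Wh(G;\xi)\approx\Wh(G;-\xi)$. Thus (3) follows from (1) and (2).
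\end{proof}

\subsection{Arbitrary groups of periods}

Now let $R$ be any ring and $\xi:G\to\rr$ any non-zero homomorphism. Put $\G=\xi(G)$; this group may be infinitely generated. Section \ref{s:nov} and the definition of $\K_\La$ do not use finite generation. Put $\HH_n=\pi_n\K_\La(E\G)$.

\begin{coro}\label{c:inf}
For every $n\in\zz$ the natural maps give isomorphisms
\begin{align*}
K_n(\La)&\approx\HH_n\oplus\Nil_n(-\xi)\oplus\Nil_n(\xi),\\
K_n(\hL_\xi)&\approx\HH_n\oplus\Nil_n(-\xi)\oplus W_n(\xi).
\end{align*}
\end{coro}

\begin{proof}
For a non-zero finitely generated subgroup $\G'\subset\G$, the first isomorphism holds for the ring $\La(\G')$. This follows from parts (1) and (2) of Theorem \ref{t:main}, since $\xi$ is injective on $\G'$. All four terms commute with the filtered union over $\G'$. For three of them this is (K1). The remaining term is a homotopy group of the homotopy orbit spectrum of $\G'$ acting on $\K(\La(\G')\cat{\G'})$, and homotopy orbits commute with filtered unions as well. So the first isomorphism holds for $\La$. The second one follows from it by Proposition \ref{p:mv}, as above.
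\end{proof}

\section{Closed 1-forms without zeros}\label{s:forms}

Let $M$ be a closed connected smooth manifold. Put $R=\zz$, $G=\pi_1(M)$ and $\G=H_1(M)/\mathrm{Tors}$, and assume that $\G\neq0$. The characters are the non-zero classes in $H^1(M,\rr)$. Such a class is \emph{non-singular} if it contains a closed 1-form without zeros.

\subsection{Latour's theorem}

Let $C_*(\widetilde M)$ be the based $\La$-complex of a smooth triangulation of $M$, lifted to the universal covering. Denote by $\mathcal U(M)$ the set of characters $\xi$ satisfying the following two conditions.

\smallskip
(L1) Both $\xi$ and $-\xi$ belong to the homotopical Bieri--Renz invariant $\Sigma^2(G)$.

(L2) The complex $C_*(\widetilde M)\otimes_\La\hL_\xi$ is acyclic.

\smallskip\noindent
All we need to know about (L1) is that it depends only on $G$ and $\xi$. When (L2) holds, the torsion of the acyclic complex defines an element $\tau(M,\xi)\in\Wh(G;\xi)$.

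\begin{theo}[Latour \cite{La}; see \cite{S1} for this formulation]\label{t:latour}
Let $\dim M\geq6$. A character $\xi$ is non-singular if and only if $\xi\in\mathcal U(M)$ and $\tau(M,\xi)=0$.
\end{theo}

\subsection{Local lifts of the torsion}

Let $(C_*,\pr)$ be a finite based free $\La$-complex. If $C_*\otimes_\La\hL_\eta$ is acyclic, denote its torsion in $\Wh(G;\eta)$ by $\tau(C_*,\eta)$. This is the class of $\pr+\delta':C_{\rm odd}\to C_{\rm even}$ for any contraction $\delta'$ over $\hL_\eta$. The following argument by truncation is of a familiar kind; compare \cite{S2}.

\begin{lemm}\label{l:trunc}
Let $\delta:C_*\to C_{*+1}$ be $\La$-linear, and put $P=1-\pr\delta-\delta\pr$. If the matrices $P$ and $\delta\pr P$ are $\eta$-positive, then $C_*\otimes_\La\hL_\eta$ is acyclic, and $\tau(C_*,\eta)$ is the class of $\pr+\delta:C_{\rm odd}\to C_{\rm even}$.
\end{lemm}

\begin{proof}
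The map $\phi=1-P$ commutes with $\pr$ and is invertible over $\hL^+_\eta$. So $\delta'=\delta\phi^{-1}$ is a contraction. We have
$$(\pr+\delta')(\pr+\delta)=\big(1-P+\delta\pr P\phi^{-1}\big)+\delta'\delta .$$
The first term preserves the degree and differs from $1$ by an $\eta$-positive matrix. The second term raises the degree by $2$. Hence the product is invertible and has zero class in $\Wh(G;\eta)$. The class of $\pr+\delta':C_{\rm even}\to C_{\rm odd}$ equals $-\tau(C_*,\eta)$, and the lemma follows.
\end{proof}

\begin{prop}\label{p:lift}
Assume that $C_*\otimes_\La\hL_\xi$ is acyclic. Then there is $\tau\in\Wh(G)$ such that for all $\eta$ near $\xi$ the torsion $\tau(C_*,\eta)$ is defined and equals the image of $\tau$.
\end{prop}

\begin{proof}
A $\xi$-positive matrix \emph{over $\La$} involves finitely many elements of $G$, so it is $\eta$-positive for all $\eta$ near $\xi$. Take a contraction over $\hL_\xi$ and delete from its entries all terms with $\xi(g)>r$. For large $r$ the resulting map $\delta$ satisfies the hypotheses of Lemma \ref{l:trunc} for $\xi$, and therefore for all nearby $\eta$. So one matrix $D=\pr+\delta$ over $\La$ represents all the torsions $\tau(C_*,\eta)$.

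By Theorem \ref{t:main} (or by \cite{S3}), the group $K_1(\hL_\xi)$ is generated by $W_1(\xi)$ and the image of $K_1(\La)$. Hence after stabilization
$$X^{-1}ED=1+Q,$$
where $X$ is invertible over $\La$, the matrix $E$ is a product of elementary matrices over $\hL_\xi$, and $Q$ is $\xi$-positive. Being $\xi$-positive is an open condition, and $\La$ is dense in $\hL_\xi$. So we can choose the elementary factors of $E$ over $\La$. Then $Q$ is a matrix over $\La$, and it is $\eta$-positive for all $\eta$ near $\xi$. We take for $\tau$ the class of $X$.
\end{proof}

\subsection{Convexity of the set of non-singular classes}

\begin{theo}\label{t:convex}
Let $\dim M\geq6$ and let $\Omega\subset\mathcal U(M)$ be a non-empty compact convex set.
\begin{enumerate}
\item There is $\tau_\Omega\in\Wh(G)$ whose image in $\Wh(G;\xi)$ equals $\tau(M,\xi)$ for every $\xi\in\Omega$.
\item There is a finite set $\Theta\subset\Pi$ such that a class $\xi\in\Omega$ is non-singular if and only if $\xi(c)>0$ for all $c\in\Theta$.
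\end{enumerate}
\end{theo}

\begin{proof}
By Corollary \ref{c:wh}, the torsion $\tau(M,\xi)$ has a component $\tau_0(\xi)\in\overline\HH$, defined on $\Omega$. It also has components $\tau_c(\xi)\in N_1(c)$, defined on the sets
$$\Omega_c=\{\xi\in\Omega\mid\xi(c)\leq0\}.$$
By Proposition \ref{p:lift}, near each point of $\Omega$ these are the components of a single element of $\Wh(G)$. So $\tau_0$ is locally constant on $\Omega$, and $\tau_c$ is locally constant on $\Omega_c$. These sets are convex, hence all the functions are constant.

Let $\Theta_0$ be the set of $c$ such that $\Omega_c\neq\emptyset$ and $\tau_c\neq0$. Each local lift has finitely many non-zero components and $\Omega$ is compact, so $\Theta_0$ is finite. The element $\tau_\Omega=\tau_0+\sum_{c\in\Theta_0}\tau_c$ satisfies (1).

Its image in $\Wh(G;\xi)$ vanishes if and only if $\tau_0=0$ and $\xi$ is positive on $\Theta_0$. Now apply Theorem \ref{t:latour}. If $\tau_0=0$, take $\Theta=\Theta_0$. Otherwise no class in $\Omega$ is non-singular, and we take $\Theta=\{c,-c\}$ for any $c\in\Pi$.
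\end{proof}

\begin{coro}
Let $\dim M\geq6$.
\begin{enumerate}
\item If a segment lies in $\mathcal U(M)$ and its end points are non-singular, then all its points are non-singular.
\item If $\xi\in\mathcal U(M)$ is injective on $\G$ and is a limit of non-singular classes, then $\xi$ is non-singular.
\end{enumerate}
\end{coro}

\begin{proof}
The first assertion is immediate from the theorem. For the second, let $\tau$ be a lift of the torsion near $\xi$. It has finitely many non-zero components $\tau_c$, and $\xi(c)\neq0$ for each of them. So the vanishing of the image of $\tau$ in $\Wh(G;\eta)$ does not depend on $\eta$ near $\xi$, and $\tau(M,\xi)=0$.
\end{proof}

\section{Appendix. An example: non-singular classes cut out by prescribed half-spaces}

We show that every finite set $\Theta$ occurs in Theorem \ref{t:convex}. The construction is that of $h$-cobordisms with given torsion \cite[\S 11]{Mi}, applied to a matrix which need only be invertible after completion.

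\subsection{Realization of the obstruction}

\begin{theo}\label{t:real}
Let $\dim M=m\geq6$, let $\Omega\subset\mathcal U(M)$ be compact and convex, and let $x\in\Wh(G)$. There is a closed connected $m$-manifold $M'$ with fundamental group $G$ such that $\Omega\subset\mathcal U(M')$ and
$$\tau(M',\xi)=\tau(M,\xi)+x\quad\text{in }\Wh(G;\xi),\quad\text{for all }\xi\in\Omega .$$
\end{theo}

\begin{proof}
Let $X\in GL_r(\La)$ represent $x$. Let $w$ be the orientation character of $M$, and denote by $*$ the conjugate transposition for the involution $g\mapsto w(g)g^{-1}$.

The compact convex set $\Omega$ does not contain $0$, so there is $g\in G$ with $\xi(g)>0$ for all $\xi\in\Omega$. Replacing $g$ by a power, we can make the matrices $X^{-1}g$ and $gX^*$ $\xi$-positive for all $\xi\in\Omega$. Put $D=X-g\cdot1$. Then
$$
D=X(1-X^{-1}g),\qquad D^*=-w(g)g^{-1}\big(1-w(g)gX^*\big).
$$
So for $\xi\in\Omega$ both matrices are invertible over $\hL_\xi$. Their classes in $\Wh(G;\xi)$ are $x$ and $0$ respectively.

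Attach $r$ trivial 2-handles to $M\times[0,1]$ along $M\times1$. The new boundary component is the connected sum of $M$ with $r$ copies of $S^2\times S^{m-2}$. The columns of $D$ define $r$ linear combinations of the 2-spheres with coefficients in $\La$. Since $m\geq5$, they are represented by disjoint embedded spheres with trivial normal bundles. Attach 3-handles along these spheres. We obtain a cobordism $Z$ from $M$ to a manifold $M'$, with $\pi_1(Z)=G$.

The handle complex of $(Z,M)$ is concentrated in degrees $3$ and $2$, with boundary matrix $D$. The dual handles have indices $m-1$ and $m-2$, both greater than $2$. Therefore $M'$ is connected and $\pi_1(M')=\pi_1(Z)=G$. The handle complex of $(Z,M')$ has boundary matrix $\pm D^*$.

Let $\xi\in\Omega$. The complexes of $M$, $(Z,M)$ and $(Z,M')$ are acyclic over $\hL_\xi$, hence so are those of $Z$ and $M'$. Condition (L1) is unchanged, so $\xi\in\mathcal U(M')$. Computing the torsion of $Z$ from its two ends, we find $\tau(M,\xi)+x=\tau(M',\xi)+0$.
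\end{proof}

In particular, if $\xi\in\mathcal U(M)$, then every element of the group $\Wh(G;\xi)$ computed in Corollary \ref{c:wh} is the Latour obstruction of a manifold with the same dimension and fundamental group as $M$.

\subsection{The example}

\begin{coro}
Let $\Omega\subset\mathrm{Hom}(\zz^k,\rr)\setminus\{0\}$ be compact and convex, and let $\Theta$ be a finite set of primitive vectors of $\zz^k$. There is a closed manifold $M'$ of dimension $k+5$, with fundamental group $\zz/4\times\zz^k$, such that
\begin{enumerate}
\item $\Omega\subset\mathcal U(M')$;
\item a class $\xi\in\Omega$ is non-singular if and only if it is positive on $\Theta$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $M=L\times\mathbb T^k$, where $L$ is a 5-dimensional lens space with fundamental group $\zz/4$. Every character is non-singular on $M$. By Theorem \ref{t:latour}, every character $\xi$ lies in $\mathcal U(M)$ and $\tau(M,\xi)=0$.

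Here $A=\zz[\zz/4]$, and $NK_1(A)\neq0$ by \cite{We}. Choose a non-zero element of $NK_1(A)$. For $c\in\Theta$ let $x_c\in K_1(\La)$ be its image under the map $A[t]\to\La$, $t\mapsto c$. Then $x_c\in N_1(c)$ by Theorem \ref{t:main}\,(4). Moreover $x_c\neq0$, because $G$ retracts onto $\zz/4\times\zz c$ and $NK_1(A)$ embeds in $K_1(A[t,t^{-1}])$.

Apply Theorem \ref{t:real} to $x=\sum_{c\in\Theta}x_c$. By Corollary \ref{c:wh}, for $\xi\in\Omega$ the torsion $\tau(M',\xi)$ vanishes exactly when $\xi$ is positive on $\Theta$. It remains to apply Theorem \ref{t:latour}.
\end{proof}

For instance, take $k=2$, $\Theta=\{(1,0)\}$, and let $\Omega$ be the segment of the classes $(s,1)$ with $|s|\leq1$. We obtain a closed 7-manifold with abelian fundamental group whose Novikov homology vanishes along the whole segment. The class $(s,1)$ contains a closed 1-form without zeros for $0<s\leq1$, and contains none for $-1\leq s\leq0$.

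\end{document}
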